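\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title[Recovery of rough exponents]
{Recovery of Rough Exponents in the Calder\'on Problem for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

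\begin{document}

\begin{abstract}
We show that the Dirichlet-to-Neumann map of the equation
\[
  \Div\bigl(|\nabla u|^{p(x)-2}\nabla u\bigr)=0
\]
on a bounded Lipschitz domain in $\R^n$, $n\geq2$, determines the exponent $p$. We assume only that $p$ is measurable and bounded away from $1$ and $\infty$. In dimension one the exponent is known to be determined only up to rearrangement. Boundary values near a single affine function of unit slope suffice, and the result is not affected by the Lavrentiev phenomenon. For $n\geq3$ we perturb $\omega\cdot x$ by harmonic polynomials that are constant in the direction $\omega$. An exact energy identity and a variational limit convert the measurements into a quadratic form, whose high-frequency limit gives the X-ray transform of $p$. This argument uses no uniqueness theorem for a linear inverse boundary value problem. For $n=2$ we deduce the result from the theorem of Astala, Lassas and P\"aiv\"arinta. We also recover a measurable exponent in the $p(x)$-Stokes system in dimensions $n\geq3$.
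\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the determination of the exponent $p$ in the Dirichlet problem
\begin{equation}\label{eq:px}
\begin{cases}
\Div\bigl(|\nabla u|^{p(x)-2}\nabla u\bigr)=0&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
from the boundary currents produced by different voltages $\varphi$. The equation describes a conductor that obeys a power law whose exponent changes from point to point; see \cite{Zhikov,DHHR}. In a composite material the exponent jumps, so the natural class of unknowns is $L^\infty(\Omega)$. We prove uniqueness in this class in every dimension $n\geq2$. For $n\geq3$ the argument also applies to the system
\begin{equation}\label{eq:stokes}
-\Div\bigl(|Du|^{p(x)-2}Du\bigr)+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
where $Du$ is the symmetric gradient. This is a basic model for slow flows of electrorheological fluids \cite{Ruzicka}.

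Two facts might suggest that such a result is false. On an interval $(a,b)$ the current $j$ is constant, and
\[
\varphi(b)-\varphi(a)=\operatorname{sgn}(j)\int_a^b|j|^{1/(p(x)-1)}\,dx .
\]
Rearranging $p$ therefore leaves the measurements unchanged. In dimension three, a recent preprint shows that bounded measurable conductivities are not determined in the linear Calder\'on problem \cite{OpenAIrough}. Since $p$ enters the leading coefficient of the linearization of \eqref{eq:px}, no general linear theorem can be invoked at our level of regularity. Our argument instead resembles the method by which Uhlmann and Zimmermann \cite{UZ} recovered $L^1$ sources in the Monge--Amp\`ere equation. It combines cylindrical boundary data with an exact integral identity, and it reaches the X-ray transform through a limit that requires no derivatives of the unknown.

\subsection{Weak solutions and boundary measurements}\label{sec:setting}

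Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain. An \emph{exponent} is a measurable function $p$ on $\Omega$ such that
\[
1<p_-\leq p(x)\leq p_+<\infty
\]
for some constants $p_\pm$. We equip
\[
X_p^{\max}:=\{z\in W_0^{1,p_-}(\Omega):\nabla z\in L^{p(\cdot)}(\Omega;\R^n)\}
\]
with the norm $\|\nabla z\|_{L^{p(\cdot)}}$. When $p$ is discontinuous, $C_c^\infty(\Omega)$ need not be dense in this space, and \eqref{eq:px} has several inequivalent weak formulations. This is the Lavrentiev phenomenon \cite{Zhikov}. We allow all of them. A \emph{test space} for $p$ is any closed subspace $X\subset X_p^{\max}$ that contains $C_c^\infty(\Omega)$.

Fix a test space $X$. For each $\varphi\in C^\infty(\R^n)$ there is a unique $u_\varphi\in\varphi+X$ such that
\[
\int_\Omega|\nabla u_\varphi|^{p-2}\nabla u_\varphi\cdot\nabla z\,dx=0
\qquad\text{for all }z\in X;
\]
see Proposition~\ref{prop:forward}. The \emph{Dirichlet-to-Neumann map} is defined by
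\begin{equation}\label{eq:DN}
\langle\Lambda_p\varphi,\psi\rangle:=\int_\Omega|\nabla u_\varphi|^{p-2}\nabla u_\varphi\cdot\nabla\psi\,dx,
\qquad\varphi,\psi\in C^\infty(\R^n).
\end{equation}
A smooth function that vanishes on $\partial\Omega$ lies in $W_0^{1,p_+}(\Omega)\subset X$. Hence \eqref{eq:DN} depends only on the boundary values of $\varphi$ and $\psi$. We suppress $X$ from the notation. When two exponents are compared, their test spaces are arbitrary and need not be related.

\subsection{Main results}

For $\omega\in\mathbb S^{n-1}$ put $\ell_\omega(x):=\omega\cdot x$. This function solves \eqref{eq:px} for every exponent, because its gradient has length one. In dimensions $n\geq3$ we use the following perturbations of it.

\begin{definition}\label{def:cyl}
Let $n\geq3$. We denote by $\mathcal P_\omega$ the set of functions
\[
h(x)=\re F(e_1\cdot x+i\,e_2\cdot x),
\]
where $F\in\C[z]$ and $e_1,e_2\in\omega^\perp$ are orthonormal. The traces of $\ell_\omega+\eps h$, with $h\in\mathcal P_\omega$ and $\eps>0$, are called \emph{cylindrical boundary data}.
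\end{definition}

Our first theorem needs one real number for each such datum.

\begin{theorem}[Uniqueness from cylindrical data]\label{thm:cyl}
Let $n\geq3$, let $p_1,p_2$ be exponents, and let $\Sigma\subset\mathbb S^{n-1}$ be an infinite set. Suppose that for every $\omega\in\Sigma$ and $h\in\mathcal P_\omega$ there is $\eps_0>0$ such that
\begin{equation}\label{eq:hyp}
\langle\Lambda_{p_1}(\ell_\omega+\eps h),h\rangle
=\langle\Lambda_{p_2}(\ell_\omega+\eps h),h\rangle,
\qquad0<\eps<\eps_0 .
\end{equation}
Then $p_1=p_2$ almost everywhere in $\Omega$.
\end{theorem}

In the plane we use general perturbations, and one direction is enough.

\begin{theorem}[Planar uniqueness]\label{thm:plane}
Let $n=2$, let $p_1,p_2$ be exponents, and fix $\omega\in\mathbb S^1$. Suppose that for every $h\in C^\infty(\R^2)$ there is $\eps_0>0$ such that \eqref{eq:hyp} holds. Then $p_1=p_2$ almost everywhere in $\Omega$.
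\end{theorem}

Together the two theorems solve the inverse problem for the exponent in all dimensions $n\geq2$.

\begin{corollary}[Uniqueness from local data]\label{cor:local}
Let $n\geq2$, $\omega_0\in\mathbb S^{n-1}$, $k\in\mathbb N$ and $\delta>0$. If two exponents satisfy $\Lambda_{p_1}\varphi=\Lambda_{p_2}\varphi$ for all smooth $\varphi$ with $\|\varphi-\ell_{\omega_0}\|_{C^k(\overline\Omega)}<\delta$, then $p_1=p_2$ almost everywhere. In particular, $\Lambda_p$ determines $p$.
\end{corollary}

Our last result concerns the system \eqref{eq:stokes}. Its velocity-to-traction map $\Lambda_p^{\mathrm{St}}$ is defined in Section~\ref{sec:stokes} in analogy with \eqref{eq:DN}.

\begin{theorem}[Uniqueness for the $p(x)$-Stokes system]\label{thm:stokes}
Let $n\geq3$, let $p_1,p_2$ be exponents, and let $\mathcal O$ be a nonempty relatively open set of orthonormal triples $(e_1,e_2,\omega)$ in $\R^n$. For such a triple and $F\in\C[z]$, put
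\[
u_0(x):=\frac{(e_1\cdot x)e_1-(e_2\cdot x)e_2}{\sqrt2},
\qquad
v(x):=\sqrt2\,\re F(e_1\cdot x+i\,e_2\cdot x)\,\omega .
\]
Suppose that for every triple in $\mathcal O$ and every $F$ there is $\eps_0>0$ such that
\[
\langle\Lambda^{\mathrm{St}}_{p_1}(u_0+\eps v),v\rangle
=\langle\Lambda^{\mathrm{St}}_{p_2}(u_0+\eps v),v\rangle,
\qquad0<\eps<\eps_0 .
\]
Then $p_1=p_2$ almost everywhere in $\Omega$.
\end{theorem}

\subsection{Relation to earlier work}

The variable exponent Calder\'on problem was introduced by Brander and Winterrose \cite{BW}, who studied the recovery of a weight when the exponent is known. The closest work to ours is that of Brander and Siltakoski \cite{BS}, who recover the exponent up to rearrangement. Both papers are set on an interval, where the solution is explicit. We know of no earlier uniqueness theorem for a measurable exponent in any dimension $n\geq2$.

For a constant exponent and an unknown weight, the inverse problem was posed by Salo and Zhong \cite{SZ}. Linearization at solutions without critical points was used by Hannukainen, Hyv\"onen and Mustonen \cite{HHM} and by C\^arstea and Feizmohammadi \cite{CF}. The latter obtain uniqueness for smooth weights in the plane and for a class of real-analytic weights in higher dimensions. C\^arstea and Zimmermann \cite{CZ} recover the modulating coefficient in the double phase equation with constant exponents.

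The linearization of \eqref{eq:px} at $\ell_\omega$ is a conductivity equation with matrix $I+(p-2)\,\omega\otimes\omega$. In the plane, the theorem of Astala, Lassas and P\"aiv\"arinta \cite{ALP} applies to it. Theorem~\ref{thm:plane} then follows by justifying the linearization and removing the diffeomorphism gauge. We remove the gauge with a coordinate function that solves both equations, as is done for the Monge--Amp\`ere equation in \cite{UZlin}. For smooth exponents and $n\geq3$, the anisotropic uniqueness theorem announced in \cite{OpenAIsmooth} offers a similar route. It does not apply to discontinuous exponents, and we do not use it.

Cylindrical data were used by C\^arstea and Ghosh \cite{CG} to reduce a Monge--Amp\`ere source problem to the X-ray transform. Uhlmann and Zimmermann \cite{UZ} replaced their pointwise asymptotics by an exact identity and a compactness argument, which is what allows rough unknowns. We take from \cite{UZ} the aim of reaching the X-ray transform of a rough unknown through a limit. There, a large amplitude makes the directions transverse to $\omega$ rigid, so that the problem decouples along lines. Here a large transverse frequency has that effect.

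Three other ideas come from elsewhere. Generating interior sources by nonlinear interaction is the principle of higher order linearization \cite{FO,LLLS}. In those papers the leading part of the linearized operator is known or smooth, whereas ours is unknown and measurable. The truncation in Lemma~\ref{lem:limit} follows the variational derivation of linear elasticity in \cite{DNP}. The use of symmetric polynomials in Proposition~\ref{prop:quartic} is modeled on Luecking's argument for Toeplitz operators \cite{Luecking}.

\subsection{Strategy of the uniqueness proof}

Let $n\geq3$ and $h\in\mathcal P_\omega$. The measurements determine the energy
\[
\mathcal E(\eps):=\min_{u\in\ell_\omega+\eps h+X}\int_\Omega\frac{|\nabla u|^p-1}{p}\,dx
\]
by an exact identity. The function $h$ solves the linearized equation for every exponent, because $\partial_\omega h=0$ and $\Delta h=0$. The exponent therefore first appears in $\mathcal E$ at fourth order. Using only convexity and weak compactness, we prove that
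\[
\mathcal E(\eps)=\frac{\eps^2}{2}\int_\Omega|\nabla h|^2\,dx+\frac{\eps^4}{8}\,Q\bigl(|\nabla h|^2\bigr)+o(\eps^4),
\]
where
\[
Q(g):=\min_{w\in H_0^1(\Omega)}\int_\Omega|\nabla w|^2+(p-2)(g+\partial_\omega w)^2\,dx .
\]

The data thus give the quadratic form $Q$ on the functions $|f(z)|^2$, where $f$ is a polynomial and $z=e_1\cdot x+i\,e_2\cdot x$. These functions do not form a linear space, so ordinary polarization is not available. We show that they nevertheless determine $Q(g)$ for every square integrable function $g$ of $z$.

Finally, we let $g$ oscillate rapidly in the direction $e_1$. The minimizer $w$ then tends to zero in $H^1$, and the limit gives
\[
\int_\Omega(p_1-p_2)(x)\,\chi(e_1\cdot x+i\,e_2\cdot x)\,dx=0
\]
for all continuous $\chi$. As $e_1,e_2$ vary in $\omega^\perp$, this says that the X-ray transform of $p_1-p_2$ in the direction $\omega$ is zero.

\subsection{Structure of the paper}

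Section~\ref{sec:prelim} fixes notation and records two bounds for the energy density. Section~\ref{sec:weak} treats the forward problem, and Section~\ref{sec:identity} proves the energy identity. The expansions of the energy are derived in Section~\ref{sec:expansion}. Section~\ref{sec:form} recovers the quadratic form, and Section~\ref{sec:frequency} computes its high-frequency limit. The results for \eqref{eq:px} are proved in Section~\ref{sec:proofs} and the result for \eqref{eq:stokes} in Section~\ref{sec:stokes}. Section~\ref{sec:scope} describes what the method leaves open.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

Functions on $\Omega$ are extended by zero when we take Fourier transforms. Real linear maps and bilinear forms are extended to complex arguments by linearity and bilinearity.

To treat \eqref{eq:px} and \eqref{eq:stokes} together, we work with fields taking values in a finite-dimensional Euclidean space $\V$, whose inner product is denoted by a dot. For \eqref{eq:px} we have $\V=\R^n$. If $\kappa\in L^\infty(\Omega;\V)$ and $\cG\subset L^1(\Omega;\V)$, then $\kappa\perp\cG$ means that $\int_\Omega\kappa\cdot Y\,dx=0$ for all $Y\in\cG$.

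\subsection{Variable exponent spaces}

The space $L^{p(\cdot)}(\Omega;\V)$ consists of the measurable fields $Y$ with $\int_\Omega|Y|^p\,dx<\infty$, and it carries the Luxemburg norm. We use the following facts from \cite[Chapter~3]{DHHR}, which require no continuity of $p$. The space is a reflexive Banach space. The inclusions $L^{p_+}\subset L^{p(\cdot)}\subset L^{p_-}$ are continuous. The functional $\int_\Omega|Y|^p\,dx$ is continuous, and its sublevel sets are bounded.

\subsection{The energy density}

For $\xi,\zeta\in\V$ put
\[
\Phi(\xi):=\frac{|\xi|^p-1}{p},\qquad
B(\xi,\zeta):=\Phi(\xi+\zeta)-\Phi(\xi)-\nabla\Phi(\xi)\cdot\zeta .
\]
We omit the dependence on $x$ through $p=p(x)$. The function $\Phi$ is strictly convex and of class $C^1$ in $\xi$, with $\nabla\Phi(\xi)=|\xi|^{p-2}\xi$. In particular, $B\geq0$. For a unit vector $\theta\in\V$ we write
\begin{equation}\label{eq:A}
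A:=D^2\Phi(\theta)=I+(p-2)\,\theta\otimes\theta\geq\min\{1,p_--1\}\,I .
\end{equation}

\begin{lemma}[Bounds for the remainder]\label{lem:B}
There are $c,C>0$, depending only on $p_\pm$, such that for $|\xi-\theta|\leq1/4$,
\begin{align}
B(\xi,\zeta)&\geq c\min\{|\zeta|^2,|\zeta|\}&&\text{for all }\zeta\in\V,\label{eq:Blower}\\
\bigl|B(\xi,\zeta)-\tfrac12A\zeta\cdot\zeta\bigr|&\leq C\bigl(|\xi-\theta|+|\zeta|\bigr)|\zeta|^2&&\text{for }|\zeta|\leq1/4.\label{eq:Btaylor}
\end{align}
\end{lemma}

\begin{proof}
On the ball $|\xi-\theta|\leq1/2$, the Hessian
\[
D^2\Phi(\xi)=|\xi|^{p-2}\Bigl(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Bigr)
\]
is positive definite and Lipschitz in $\xi$, uniformly for $p\in[p_-,p_+]$. Taylor's formula gives \eqref{eq:Btaylor}, and it gives \eqref{eq:Blower} for $|\zeta|\leq1/4$. The function $B(\xi,\cdot)$ is convex and vanishes at zero. Hence, for $|\zeta|>1/4$,
\[
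B(\xi,\zeta)\geq4|\zeta|\,B\Bigl(\xi,\frac{\zeta}{4|\zeta|}\Bigr)\geq c|\zeta| .\qedhere
\]
\end{proof}

\section{Weak solutions}\label{sec:weak}

The test space enters our arguments only through the following properties of its gradients.

\begin{definition}[Compatible pair]\label{def:pair}
Let $\cG\subset L^{p(\cdot)}(\Omega;\V)$ and $\cH\subset L^2(\Omega;\V)$ be closed linear subspaces. We call $(\cG,\cH)$ \emph{compatible} if:
\begin{enumerate}[(C1)]
\item $\cG\cap\cH\cap L^\infty$ is dense in $\cH$;
\item whenever $Y_k\in\cG$ converges weakly in $L^1$ to some $Y\in L^2$, we have $Y\in\cH$.
\end{enumerate}
\end{definition}

\begin{lemma}[Gradients form a compatible pair]\label{lem:pair}
For every test space $X$, the pair $(\nabla X,\nabla H_0^1(\Omega))$ is compatible.
\end{lemma}

\begin{proof}
Both subspaces are closed, by the Poincar\'e inequalities in $W_0^{1,p_-}$ and $H_0^1$. Property (C1) holds because $C_c^\infty(\Omega)\subset X$.

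Suppose that $z_k\in X$ and $\nabla z_k\rightharpoonup Y$ in $L^1$, with $Y\in L^2$. The zero extensions of the $z_k$ are bounded in $W^{1,1}(\R^n)$. A subsequence converges in $L^1(\R^n)$ to a function $w$ that vanishes outside $\Omega$ and satisfies $\nabla w=\mathbf 1_\Omega Y$. Thus $w\in H^1(\R^n)$. Since $\Omega$ is Lipschitz, $w\in H_0^1(\Omega)$. This proves (C2).
\end{proof}

For a compatible pair and $\Xi\in L^\infty(\Omega;\V)$, define
\begin{equation}\label{eq:I}
\cI(\Xi):=\inf_{Y\in\cG}\int_\Omega\Phi(\Xi+Y)\,dx .
\end{equation}

\begin{proposition}[Well-posedness]\label{prop:forward}
The infimum in \eqref{eq:I} is attained at exactly one $Y=Y(\Xi)\in\cG$. It is the only element of $\cG$ for which the flux $\sigma(\Xi):=\nabla\Phi(\Xi+Y)$ satisfies
\begin{equation}\label{eq:EL}
\int_\Omega\sigma(\Xi)\cdot Z\,dx=0\qquad\text{for all }Z\in\cG .
\end{equation}
\end{proposition}

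\begin{proof}
The functional is continuous, strictly convex and coercive on the reflexive space $\cG$, so it has a unique minimizer. For $|t|\leq1$ we have
\[
|\nabla\Phi(\Xi+Y+tZ)\cdot Z|\leq(|\Xi+Y|+|Z|)^p\in L^1(\Omega).
\]
We may therefore differentiate under the integral sign, which gives \eqref{eq:EL}. Conversely, \eqref{eq:EL} implies minimality by convexity.
\end{proof}

With $\cG=\nabla X$ and $\Xi=\nabla\varphi$, this yields the solution $u_\varphi$ of Section~\ref{sec:setting}, and
\begin{equation}\label{eq:DNflux}
\langle\Lambda_p\varphi,\psi\rangle=\int_\Omega\sigma(\nabla\varphi)\cdot\nabla\psi\,dx .
\end{equation}

\section{Integral identity for the energy}\label{sec:identity}

We next show that the boundary measurements determine the energy. No differentiability of the solution map is needed.

\begin{proposition}[Energy identity]\label{prop:identity}
Let $(\cG,\cH)$ be compatible, and let $\theta\in\V$ be a unit vector with $\theta\perp\cG$. Then, for all $\eta\in L^\infty(\Omega;\V)$ and $\eps>0$,
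\begin{equation}\label{eq:identity}
\cI(\theta+\eps\eta)=\int_0^\eps\int_\Omega\sigma(\theta+t\eta)\cdot\eta\,dx\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Put $e(t):=\cI(\theta+t\eta)$, $Y_t:=Y(\theta+t\eta)$ and $\sigma_t:=\sigma(\theta+t\eta)$. Convexity of $\Phi$ and \eqref{eq:EL} give
\[
e(s)-e(t)\geq\int_\Omega\sigma_t\cdot\bigl((s-t)\eta+Y_s-Y_t\bigr)\,dx=(s-t)\int_\Omega\sigma_t\cdot\eta\,dx
\]
for all $s,t\in\R$. Thus $e$ is a finite convex function, and $\int_\Omega\sigma_t\cdot\eta\,dx$ is a subgradient of $e$ at $t$. The right-hand side of \eqref{eq:identity} therefore equals $e(\eps)-e(0)$.

Since $\nabla\Phi(\theta)=\theta\perp\cG$, Proposition~\ref{prop:forward} gives $Y_0=0$. Hence $e(0)=\int_\Omega\Phi(\theta)\,dx=0$.
\end{proof}

\section{Perturbations of affine boundary values}\label{sec:expansion}

In this section $(\cG,\cH)$ is compatible, $\theta\in\V$ is a unit vector with $\theta\perp\cG$, and $A$ is given by \eqref{eq:A}.

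\subsection{A variational limit}

For a discontinuous exponent we have no uniform bound on the gradients of solutions. The next lemma shows that the regions where they are large do not affect the limit.

\begin{lemma}[Quadratic limit]\label{lem:limit}
Let $\xi_k\to\theta$ and $G_k\to G$ in $L^\infty(\Omega;\V)$, and let $0<\delta_k\to0$. Define
\[
\cJ_k(Y):=\int_\Omega G_k\cdot Y+\delta_k^{-2}B(\xi_k,\delta_kY)\,dx,
\qquad
\cJ(Y):=\int_\Omega G\cdot Y+\tfrac12AY\cdot Y\,dx .
\]
Then $\inf_\cG\cJ_k\to\min_\cH\cJ$ as $k\to\infty$.
\end{lemma}

\begin{proof}
If $Y\in\cG\cap\cH\cap L^\infty$, then $\cJ_k(Y)\to\cJ(Y)$ by \eqref{eq:Btaylor}. Property (C1) and the continuity of $\cJ$ on $\cH$ give
\[
\limsup_{k\to\infty}\ \inf_\cG\cJ_k\leq\min_\cH\cJ .
\]

For the opposite bound, let $k$ be large and put $\rho_k(Y):=\min\{|Y|^2,|Y|/\delta_k\}$. By \eqref{eq:Blower},
\[
\delta_k^{-2}B(\xi_k,\delta_kY)\geq c\rho_k(Y).
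\]
Moreover, $|G_k\cdot Y|\leq\frac c2\rho_k(Y)+C$. For $|Y|\leq1/\delta_k$ this is Young's inequality, and for $|Y|>1/\delta_k$ it holds as soon as $\delta_k\|G_k\|_{L^\infty}\leq c/2$. Consequently,
\[
\cJ_k(Y)\geq\frac c2\int_\Omega\rho_k(Y)\,dx-C .
\]
Choose $Y_k\in\cG$ with $\cJ_k(Y_k)\leq\inf_\cG\cJ_k+1/k$. Since $\cJ_k(0)=0$, we obtain $\int_\Omega\rho_k(Y_k)\,dx\leq C$.

Write $Y_k=Y_k'+Y_k''$, where $Y_k':=Y_k\mathbf 1_{\{|Y_k|\leq\delta_k^{-1/2}\}}$. On the set $\{|Y_k|\leq\delta_k^{-1/2}\}$ we have $\rho_k(Y_k)=|Y_k|^2$. On its complement, $\rho_k(Y_k)\geq\delta_k^{-1/2}|Y_k|$. Hence
\[
\|Y_k'\|_{L^2}\leq C,\qquad\|Y_k''\|_{L^1}\leq C\delta_k^{1/2}.
\]
Pass to a subsequence along which $\cJ_k(Y_k)$ tends to its lower limit and $Y_k'\rightharpoonup Y$ in $L^2$. Then $Y_k\rightharpoonup Y$ in $L^1$, so $Y\in\cH$ by (C2).

Using $B\geq0$ where $Y_k''\neq0$ and \eqref{eq:Btaylor} elsewhere, we find
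\[
\cJ_k(Y_k)\geq\int_\Omega G_k\cdot Y_k+\tfrac12AY_k'\cdot Y_k'\,dx
-C\bigl(\|\xi_k-\theta\|_{L^\infty}+\delta_k^{1/2}\bigr)\|Y_k'\|_{L^2}^2 .
\]
The linear term converges to $\int_\Omega G\cdot Y\,dx$, the quadratic term is weakly lower semicontinuous, and the last term tends to zero. Thus $\liminf_k\cJ_k(Y_k)\geq\cJ(Y)\geq\min_\cH\cJ$.
\end{proof}

\subsection{Expansions of the energy}

For real $g\in L^2(\Omega)$, define
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(g)&:=\min_{Y\in\cH}\int_\Omega|Y|^2+(p-2)(g+\theta\cdot Y)^2\,dx\\
&\phantom{:}=\int_\Omega(p-2)g^2\,dx+\min_{Y\in\cH}\int_\Omega2(p-2)g\,\theta\cdot Y+AY\cdot Y\,dx .
\end{aligned}
\end{equation}
By \eqref{eq:A}, there is a unique minimizer $Y_g\in\cH$. It is characterized by
\begin{equation}\label{eq:Yg}
\int_\Omega AY_g\cdot Z\,dx=-\int_\Omega(p-2)g\,\theta\cdot Z\,dx
\qquad\text{for all }Z\in\cH .
\end{equation}
The map $g\mapsto Y_g$ is linear and bounded. Hence $Q(g)=Q(g,g)$ for the bounded symmetric bilinear form
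\begin{equation}\label{eq:Qbil}
Q(g,g'):=\int_\Omega(p-2)gg'\,dx-\int_\Omega AY_g\cdot Y_{g'}\,dx .
\end{equation}

\begin{proposition}[Second and fourth order expansions]\label{prop:expansion}
Let $\eta\in L^\infty(\Omega;\V)$. The following hold as $\eps\downarrow0$.
\begin{enumerate}[(i)]
\item We have
\[
\cI(\theta+\eps\eta)=\eps\int_\Omega\theta\cdot\eta\,dx
+\frac{\eps^2}2\min_{Y\in\cH}\int_\Omega A(\eta+Y)\cdot(\eta+Y)\,dx+o(\eps^2).
\]
\item If $\theta\cdot\eta=0$ almost everywhere and $\eta\perp\cG$, then
\[
\cI(\theta+\eps\eta)=\frac{\eps^2}2\int_\Omega|\eta|^2\,dx+\frac{\eps^4}8\,Q\bigl(|\eta|^2\bigr)+o(\eps^4).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\xi_\eps:=\theta+\eps\eta$. Let $\delta>0$, and let $\kappa$ be a bounded field with $\kappa\perp\cG$. Replacing $Y$ by $\delta Y$ in \eqref{eq:I} gives the exact formula
\begin{equation}\label{eq:split}
\cI(\xi_\eps)=\int_\Omega\Phi(\xi_\eps)\,dx
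+\delta^2\inf_{Y\in\cG}\int_\Omega G_\eps\cdot Y+\delta^{-2}B(\xi_\eps,\delta Y)\,dx,
\end{equation}
where $G_\eps:=\delta^{-1}\bigl(\nabla\Phi(\xi_\eps)-\kappa\bigr)$. All Taylor expansions below are uniform in $x$, because $\eta$ and $p$ are bounded.

(i) Take $\delta=\eps$ and $\kappa=\theta$. Then $G_\eps\to A\eta$ in $L^\infty$, and
\[
\Phi(\xi_\eps)=\eps\,\theta\cdot\eta+\tfrac12\eps^2A\eta\cdot\eta+O(\eps^3).
\]
By Lemma~\ref{lem:limit}, the infimum in \eqref{eq:split} tends to $\min_{\cH}\int_\Omega A\eta\cdot Y+\frac12AY\cdot Y\,dx$. Completing the square proves (i).

(ii) Put $g:=|\eta|^2$, so that $|\xi_\eps|^2=1+\eps^2g$. Take $\delta=\eps^2$ and $\kappa=\xi_\eps$, which is allowed because $\theta,\eta\perp\cG$. Then
\[
G_\eps=\frac{(1+\eps^2g)^{(p-2)/2}-1}{\eps^2}\,\xi_\eps\to\frac{p-2}2\,g\,\theta
\quad\text{in }L^\infty,
\]
and
\[
\Phi(\xi_\eps)=\frac{(1+\eps^2g)^{p/2}-1}p=\frac{\eps^2}2g+\frac{\eps^4}8(p-2)g^2+O(\eps^6).
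\]
By Lemma~\ref{lem:limit}, the infimum in \eqref{eq:split} tends to
\[
\min_{Y\in\cH}\int_\Omega\frac{p-2}2g\,\theta\cdot Y+\frac12AY\cdot Y\,dx
=\frac18\min_{Y\in\cH}\int_\Omega2(p-2)g\,\theta\cdot Y+AY\cdot Y\,dx,
\]
where we substituted $Y/2$ for $Y$. Comparison with \eqref{eq:Q} proves (ii).
\end{proof}

\section{Determination of the quadratic form}\label{sec:form}

Cylindrical data give $Q$ only on squared moduli of holomorphic polynomials. This section shows that nothing is lost by this restriction.

\begin{proposition}[Squared moduli determine a bounded form]\label{prop:quartic}
Let $K\subset\C$ be a closed disc, and let $R$ be a bounded symmetric bilinear form on $L^2(K;\R)$. If
\[
R\bigl(|f|^2,|f|^2\bigr)=0\qquad\text{for all }f\in\C[z],
\]
then $R=0$.
\end{proposition}

\begin{proof}
Write $(g\otimes g')(z,\zeta):=g(z)g'(\zeta)$. By the Schwartz kernel theorem, there is a distribution $\cR$ on $\C^2$, supported in $K\times K$, such that
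\[
\cR(g\otimes g')=R(g|_K,g'|_K)\qquad\text{for }g,g'\in C^\infty(\C).
\]

\emph{Step 1: symmetric polynomials.} Let $f,f_*\in\C[z]$ have degree at most $N$. The quantity $\cR\bigl((f\otimes f)\,\overline{f_*\otimes f_*}\bigr)$ is a polynomial in the coefficients of $f$ and the conjugates of the coefficients of $f_*$. It vanishes when $f_*=f$. A polynomial in $a$ and $\bar b$ that vanishes for $b=a$ is zero, so this quantity vanishes for all $f$ and $f_*$. The products $f\otimes f$ span the symmetric polynomials in $\C[z,\zeta]$. Therefore
\begin{equation}\label{eq:sym}
\cR\bigl(P\,\overline{P_*}\bigr)=0\qquad\text{for all symmetric }P,P_*\in\C[z,\zeta].
\end{equation}
Let $\mathbf s(z,\zeta):=(z+\zeta,z\zeta)$. By \eqref{eq:sym}, we have $\cR(\Theta\circ\mathbf s)=0$ whenever $\Theta$ is a polynomial in $s_1,s_2,\bar s_1,\bar s_2$. Such polynomials are dense in $C^\infty(\C^2)$, and $\cR$ has compact support. Hence
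\begin{equation}\label{eq:push}
\cR(\Theta\circ\mathbf s)=0\qquad\text{for all }\Theta\in C^\infty(\C^2).
\end{equation}

\emph{Step 2: the form is local.} Let $g,g'\in C_c^\infty(\C)$ have supports at distance $d>0$. Define
\[
\Theta(s_1,s_2):=g(z)g'(\zeta)+g(\zeta)g'(z),
\]
where $z,\zeta$ are the two roots of $\lambda^2-s_1\lambda+s_2$. The roots are locally holomorphic where they are distinct. Moreover, $\Theta=0$ on the open set where $|s_1^2-4s_2|=|z-\zeta|^2<d^2$. Thus $\Theta$ is smooth on $\C^2$. Now \eqref{eq:push} and the symmetry of $R$ give $R(g,g')=0$.

Let $E,E'\subset K$ be disjoint Borel sets. We approximate them from inside by compact sets and then mollify. Since $R$ is bounded, we obtain
\begin{equation}\label{eq:disjoint}
R(\mathbf 1_E,\mathbf 1_{E'})=0 .
\end{equation}

\emph{Step 3: the diagonal part vanishes.} Let $\beta\in L^2(K)$ represent the functional $g\mapsto R(g,1)$. For arbitrary Borel sets $E,E'\subset K$, \eqref{eq:disjoint} gives
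\[
R(\mathbf 1_E,\mathbf 1_{E'})=R(\mathbf 1_{E\cap E'},\mathbf 1_{E\cap E'})=R(\mathbf 1_{E\cap E'},1)=\int_{E\cap E'}\beta .
\]
Hence $R(g,g')=\int_K\beta gg'$ for all bounded $g,g'$. Taking $P=z^j+\zeta^j$ and $P_*=z^k+\zeta^k$ in \eqref{eq:sym}, we get $4\int_K\beta\,z^j\bar z^k=0$ for all $j,k\geq0$. The Weierstrass theorem yields $\beta=0$. Bounded functions are dense in $L^2(K)$, so $R=0$.
\end{proof}

\section{The high-frequency limit}\label{sec:frequency}

Let $n\geq3$. Fix an orthonormal basis $e_1,\dots,e_n$ of $\R^n$, with coordinates $x_j$ and derivatives $\partial_j$, and put $\pi(x):=x_1+ix_2$. We say that $(\cH,\theta)$ is \emph{transverse to $e_1$} if there is $C>0$ such that every $Y\in\cH$ satisfies
\begin{equation}\label{eq:transverse}
\theta\cdot Y=\sum_{j=2}^n\partial_jv_j
\quad\text{for some }v_j\in H_0^1(\Omega)\text{ with }\|v_j\|_{H^1}\leq C\|Y\|_{L^2}.
\end{equation}

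\begin{lemma}[Decoupling]\label{lem:decoupling}
If $(\cH,\theta)$ is transverse to $e_1$, then for every $g\in L^2(\Omega;\C)$,
\[
\lim_{k\to\infty}Q\bigl(g\,e^{ikx_1},e^{-ikx_1}\bigr)=\int_\Omega(p-2)g\,dx .
\]
\end{lemma}

\begin{proof}
For $b\in L^2(\Omega;\C)$ put
\[
N_k(b):=\sup\Bigl\{\Bigl|\int_\Omega b\,e^{ikx_1}\,\theta\cdot Y\,dx\Bigr|:Y\in\cH,\ \|Y\|_{L^2}\leq1\Bigr\}.
\]
Suppose first that $b\in C_c^\infty(\Omega)$. For $j\geq2$, two integrations by parts give
\[
\int_\Omega b\,e^{ikx_1}\partial_jv_j\,dx=-\int_\Omega e^{ikx_1}v_j\,\partial_jb\,dx
=\frac1{ik}\int_\Omega e^{ikx_1}\partial_1(v_j\,\partial_jb)\,dx .
\]
Thus $N_k(b)=O(1/k)$ by \eqref{eq:transverse}. Since $N_k$ is a seminorm and $N_k(b)\leq\|b\|_{L^2}$, it follows that $N_k(b)\to0$ for every $b\in L^2$.

Let $g_k:=g\,e^{ikx_1}$. Applying \eqref{eq:Yg} and \eqref{eq:A} to the real and imaginary parts of $g_k$, we obtain
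\[
\|Y_{g_k}\|_{L^2}\leq CN_k\bigl((p-2)g\bigr)\to0 .
\]
The fields $Y_{e^{-ikx_1}}$ are bounded in $L^2$. The claim now follows from \eqref{eq:Qbil}.
\end{proof}

We can now combine the last three sections.

\begin{corollary}[Projection identity]\label{cor:projection}
For $j=1,2$, let $p_j$ be an exponent with compatible pair $(\cG_j,\cH)$, energy $\cI_j$ and form $Q_j$. Let $\theta\in\V$ be a unit vector such that $\theta\perp\cG_1,\cG_2$ and $(\cH,\theta)$ is transverse to $e_1$. Suppose that for every $f\in\C[z]$ there is $\eta\in L^\infty(\Omega;\V)$ with
\[
\theta\cdot\eta=0,\qquad\eta\perp\cG_1,\cG_2,\qquad|\eta|=|f\circ\pi|,
\]
such that $\cI_1(\theta+\eps\eta)=\cI_2(\theta+\eps\eta)$ for all sufficiently small $\eps>0$. Then
\begin{equation}\label{eq:projection}
\int_\Omega(p_1-p_2)\,\chi\circ\pi\,dx=0\qquad\text{for all }\chi\in C(\C).
\end{equation}
In particular, the Fourier transform of $p_1-p_2$ vanishes on $\operatorname{span}\{e_1,e_2\}$.
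\end{corollary}

\begin{proof}
Choose a closed disc $K\supset\pi(\overline\Omega)$. By Fubini's theorem, $g\mapsto g\circ\pi$ is bounded from $L^2(K)$ to $L^2(\Omega)$. Hence
\[
R(g,g'):=Q_1(g\circ\pi,g'\circ\pi)-Q_2(g\circ\pi,g'\circ\pi)
\]
is a bounded symmetric bilinear form on $L^2(K;\R)$. Proposition~\ref{prop:expansion}(ii) shows that $R(|f|^2,|f|^2)=0$ for all $f\in\C[z]$. Therefore $R=0$ by Proposition~\ref{prop:quartic}.

Insert $g=\chi\,e^{ik\re z}$ and $g'=e^{-ik\re z}$, and let $k\to\infty$. Lemma~\ref{lem:decoupling} gives \eqref{eq:projection}. For the last assertion, take $\chi$ to be a plane wave.
\end{proof}

\section{Proof of the uniqueness theorems}\label{sec:proofs}

In this section $\V=\R^n$, $\theta=\omega$ and $\cH=\nabla H_0^1(\Omega)$. We put $\cG_j=\nabla X_j$, where $X_j$ is the test space for $p_j$. These pairs are compatible by Lemma~\ref{lem:pair}. Every smooth divergence-free field annihilates $\cG_j$, because $X_j\subset W_0^{1,1}(\Omega)$. In particular, $\omega\perp\cG_j$. By \eqref{eq:DNflux} and Proposition~\ref{prop:identity}, the hypothesis \eqref{eq:hyp} implies
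\begin{equation}\label{eq:equal}
\cI_1(\omega+\eps\nabla h)=\cI_2(\omega+\eps\nabla h),\qquad0<\eps<\eps_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Fix $\omega\in\Sigma$ and an orthonormal basis with $e_3=\omega$. If $Y=\nabla w\in\cH$, then $\omega\cdot Y=\partial_3w$. Thus $(\cH,\omega)$ is transverse to $e_1$.

Given $f\in\C[z]$, choose a polynomial $F$ with $F'=f$. Put $h:=\re F\circ\pi\in\mathcal P_\omega$ and $\eta:=\nabla h$. Then $\omega\cdot\eta=0$ and $|\eta|=|f\circ\pi|$. Since $h$ is harmonic, $\eta\perp\cG_j$. In view of \eqref{eq:equal}, Corollary~\ref{cor:projection} applies.

Let $d:=p_1-p_2$. The vector $e_1$ can be any unit vector in $\omega^\perp$, so $\widehat d=0$ on $\omega^\perp$. By the Fourier-slice identity, this is the vanishing of the X-ray transform of $d$ in the direction $\omega$.

We finish with the classical argument for infinitely many directions \cite{SSW}. The function $\widehat d$ is entire because $d$ has compact support. Each homogeneous term of its Taylor series at zero vanishes on $\omega^\perp$, and so is divisible by $\omega\cdot\xi$, for every $\omega\in\Sigma$. The set $\Sigma$ contains infinitely many pairwise nonparallel vectors. All these terms are therefore zero, and $d=0$ almost everywhere.
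\end{proof}

For the planar case we use the following published result.

\begin{theorem}[{Astala--Lassas--P\"aiv\"arinta \cite[Theorem~1]{ALP}}]\label{thm:ALP}
Let $\mathbb D\subset\R^2$ be a disc, and let $A_1,A_2\in L^\infty(\mathbb D;\R^{2\times2})$ be symmetric and uniformly positive definite. Suppose that the operators $\Div(A_j\nabla\,\cdot\,)$ have the same Dirichlet-to-Neumann map. Then there is a homeomorphism $T$ of $\overline{\mathbb D}$ that equals the identity on $\partial\mathbb D$, with $T,T^{-1}\in W^{1,2}$, such that
\begin{equation}\label{eq:gauge}
(\nabla T)A_1(\nabla T)^{\top}=(\det\nabla T)\,A_2\circ T
\qquad\text{almost everywhere},
\end{equation}
where $\nabla T$ is the Jacobian matrix.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Choose coordinates with $\omega=e_1$, so that $A_j=\operatorname{diag}(p_j-1,1)$. By \eqref{eq:equal} and Proposition~\ref{prop:expansion}(i), the quadratic forms
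\[
\mathcal D_j(v):=\min_{w\in H_0^1(\Omega)}\int_\Omega A_j\nabla(v+w)\cdot\nabla(v+w)\,dx
\]
agree for smooth $v$. By density they agree on $H^1(\Omega)$.

Take a disc $\mathbb D\supset\overline\Omega$ and set $A_j:=I$ on $\mathbb D\setminus\Omega$. For $\psi\in H^1(\mathbb D)$,
\[
\inf_{v\in\psi+H_0^1(\mathbb D)}\int_{\mathbb D}A_j\nabla v\cdot\nabla v\,dx
=\inf_{v\in\psi+H_0^1(\mathbb D)}\Bigl(\int_{\mathbb D\setminus\Omega}|\nabla v|^2\,dx+\mathcal D_j(v|_\Omega)\Bigr).
\]
The right-hand side does not depend on $j$. Hence the two Dirichlet-to-Neumann maps on $\mathbb D$ coincide, and Theorem~\ref{thm:ALP} provides a map $T=(T_1,T_2)$.

Put $w_i:=T_i-x_i\in H_0^1(\mathbb D)$. The lower right entry of \eqref{eq:gauge} reads
\begin{equation}\label{eq:entry}
A_1\nabla T_2\cdot\nabla T_2=\det\nabla T .
\end{equation}
Since $T$ has the boundary values of the identity, the integral of $\det\nabla T$ over $\mathbb D$ is $|\mathbb D|$. Since $A_1e_2=e_2$, the integral of the left-hand side of \eqref{eq:entry} is
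\[
|\mathbb D|+2\int_{\mathbb D}\partial_2w_2\,dx+\int_{\mathbb D}A_1\nabla w_2\cdot\nabla w_2\,dx
=|\mathbb D|+\int_{\mathbb D}A_1\nabla w_2\cdot\nabla w_2\,dx .
\]
Thus $w_2=0$. Equation \eqref{eq:entry} now becomes $1=\partial_1T_1$, that is, $\partial_1w_1=0$. As $w_1\in H_0^1(\mathbb D)$, we get $w_1=0$. So $T$ is the identity, and \eqref{eq:gauge} gives $p_1=p_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $\Sigma$ be the set of $\omega$ with $\|\ell_\omega-\ell_{\omega_0}\|_{C^k(\overline\Omega)}<\delta/2$. This set is infinite. For $\omega\in\Sigma$ and smooth $h$, the function $\ell_\omega+\eps h$ lies in the given neighborhood when $\eps$ is small, so \eqref{eq:hyp} holds. Apply Theorem~\ref{thm:cyl} if $n\geq3$ and Theorem~\ref{thm:plane} if $n=2$.
\end{proof}

\section{Extension to the \texorpdfstring{$p(x)$}{p(x)}-Stokes system}\label{sec:stokes}

\subsection{Weak solutions and boundary tractions}

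Let $\V$ be the space of symmetric $n\times n$ matrices with the Frobenius inner product, and let $Du:=\frac12(\nabla u+\nabla u^\top)$. The space
\[
\{z\in W_0^{1,p_-}(\Omega;\R^n):\Div z=0,\ Dz\in L^{p(\cdot)}(\Omega;\V)\}
\]
is complete in the norm $\|Dz\|_{L^{p(\cdot)}}$, by Korn's inequality in $W_0^{1,p_-}$. A \emph{test space} is now any closed subspace $X$ of it that contains all divergence-free fields in $C_c^\infty(\Omega;\R^n)$. We put
\[
\cG:=DX,\qquad\cH:=\{Dw:w\in H_0^1(\Omega;\R^n),\ \Div w=0\}.
\]

\begin{lemma}[Strain rates form a compatible pair]\label{lem:pairstokes}
The pair $(\cG,\cH)$ is compatible.
\end{lemma}

\begin{proof}
The space $\cG$ is closed because $X$ is complete. The space $\cH$ is closed because $\|\nabla w\|_{L^2}^2=2\|Dw\|_{L^2}^2$ for divergence-free $w\in H_0^1$. On a bounded Lipschitz domain, such fields are limits in $H^1$ of smooth compactly supported divergence-free fields \cite[Chapter~I, Theorem~1.6]{Temam}. This gives (C1).

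Suppose that $z_k\in X$ and $Dz_k\rightharpoonup Y$ in $L^1$, with $Y\in L^2$. The derivative $\partial_i(z_k)_i$ is a diagonal entry of $Dz_k$. Integrating it along the $i$-th coordinate direction gives $\|z_k\|_{L^1}\leq C\|Dz_k\|_{L^1}$. A subsequence of the zero extensions therefore converges weak-$*$ to a finite vector measure $w$ supported in $\overline\Omega$. On $\R^n$ it satisfies $\Div w=0$ and $Dw=\mathbf 1_\Omega Y$.

The Fourier transform $\widehat w$ is bounded and $\xi\cdot\widehat w=0$. Hence $|\xi|^2|\widehat w|^2=2|\widehat{Dw}|^2$ is integrable, and $w\in H^1(\R^n;\R^n)$. Since $\Omega$ is Lipschitz, $w\in H_0^1(\Omega;\R^n)$. Thus $Y\in\cH$, which proves (C2).
\end{proof}

For a divergence-free $\varphi\in C^\infty(\R^n;\R^n)$, Proposition~\ref{prop:forward} with $\Xi=D\varphi$ gives the unique weak solution $u_\varphi\in\varphi+X$ of \eqref{eq:stokes}. For smooth divergence-free $\psi$ we define
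\[
\langle\Lambda_p^{\mathrm{St}}\varphi,\psi\rangle
:=\int_\Omega|Du_\varphi|^{p-2}Du_\varphi\cdot D\psi\,dx
=\int_\Omega\sigma(D\varphi)\cdot D\psi\,dx .
\]
For regular solutions this is the pairing of $\psi$ with the boundary traction $(|Du|^{p-2}Du-\Pi I)\nu$, where $\nu$ is the outward unit normal.

\subsection{Uniqueness of the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
Fix a triple in $\mathcal O$ and complete it to an orthonormal basis with $e_3=\omega$. The constant matrix
\[
\theta:=Du_0=\frac{e_1\otimes e_1-e_2\otimes e_2}{\sqrt2}
\]
has norm one and annihilates $\cG_1$ and $\cG_2$. If $w\in H_0^1$ is divergence-free, then
\[
\sqrt2\,\theta\cdot Dw=\partial_1w_1-\partial_2w_2=-2\partial_2w_2-\sum_{j=3}^n\partial_jw_j .
\]
Together with $\|\nabla w\|_{L^2}^2=2\|Dw\|_{L^2}^2$, this shows that $(\cH,\theta)$ is transverse to $e_1$.

Given $f\in\C[z]$, choose $F$ with $F'=f$. Put $h:=\re F\circ\pi$ and $v:=\sqrt2\,h\,e_3$. Then $\Div v=0$, and
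\[
\eta:=Dv=\frac{e_3\otimes\nabla h+\nabla h\otimes e_3}{\sqrt2}.
\]
Since $\nabla h\in\operatorname{span}\{e_1,e_2\}$, we have $\theta\cdot\eta=0$ and $|\eta|=|\nabla h|=|f\circ\pi|$. Also $\Div\eta=\frac12\Delta v=0$, so $\eta\perp\cG_j$. The hypothesis of the theorem and Proposition~\ref{prop:identity} give $\cI_1(\theta+\eps\eta)=\cI_2(\theta+\eps\eta)$ for small $\eps>0$.

By Corollary~\ref{cor:projection}, the Fourier transform of $p_1-p_2$ vanishes on the line $\R e_1$. As the triple varies in $\mathcal O$, the vector $e_1$ covers an open subset of the sphere. The transform is entire and vanishes on a nonempty open cone, so it is identically zero.
\end{proof}

\section{Scope and limitations}\label{sec:scope}

We close with three restrictions of the method.

\subsection{Weights}

The proofs use that the current is the same for all exponents when $|\nabla u|=1$. For the weighted equation $\Div(\gamma|\nabla u|^{p-2}\nabla u)=0$ with nonconstant $\gamma$, affine functions are in general not solutions. We make no claim about that equation. In particular, the problem of Salo and Zhong \cite{SZ} for an unknown weight is not settled here.

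\subsection{The role of the dimension}

The condition $n\geq2$ in Corollary~\ref{cor:local} cannot be removed, by the rearrangement example in the introduction. The cylindrical argument needs two directions orthogonal to $\omega$, since harmonic functions of one variable are affine. This is why Theorem~\ref{thm:plane} relies on the linear theory. We do not treat the system \eqref{eq:stokes} in the plane.

\subsection{Partial data and stability}

Our boundary values stay near one affine function, but they are prescribed and measured on all of $\partial\Omega$. We do not obtain uniqueness from a proper part of the boundary. The polynomial approximation in Proposition~\ref{prop:quartic} and the limit in Lemma~\ref{lem:limit} are qualitative, and we prove no stability estimate.

\end{document}
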